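\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cn}{\mathcal N}
\newcommand{\ce}{\mathcal E}
\newcommand{\cv}{\mathcal V}
\newcommand{\bn}{\mathbf n}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\bee}{\mathbf e}
\newcommand{\bz}{\mathbf 0}
\newcommand{\bone}{\mathbf 1}
\newcommand{\lddl}{\lambda\tfrac{d}{d\lambda}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[A short proof of Gilula's expansion]{A Short Proof of Gilula's Expansion for Nondegenerate Oscillatory Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gilula's asymptotic expansion for oscillatory integrals whose phase is analytic, smooth, or $C^m$ and is nondegenerate in Varchenko's sense. His generalization of Varchenko's estimate is proved along the way. The argument uses no resolution of singularities, no partition of the domain, no optimization, and no estimates of remainder integrals. The exponents and the powers of the logarithm are those of the original theorem. For $C^m$ phases the smoothness hypothesis is weaker and the error term is more precise.
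\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the behavior, in the real parameter $\lambda$, of
\[
I(\lambda)=\int_{\R^d}e^{i\lambda\phi(x)}\psi(x)\,dx,
\]
where the real phase $\phi$ has a critical point at the origin and the amplitude $\psi$ is supported nearby. In one variable, van der Corput's lemma gives the decay of $I(\lambda)$ in terms of the order of vanishing of $\phi$; see Stein \cite{S}. In several variables the Newton polyhedron takes the place of the order of vanishing. For nondegenerate analytic phases, Varchenko \cite{V} proved
\[
|I(\lambda)|\lesssim\lambda^{-1/t}\log^{d_0-1}\lambda\qquad(\lambda>2),
\]
where $(t,\dots,t)$ lies on the boundary of the polyhedron and $d_0$ is the codimension of the smallest face containing it. His proof rests on toric resolution and local zeta functions, as do the extensions by Cho--Kamimoto--Nose \cite{CKN} and Kamimoto--Nose \cite{KN}. Greenblatt \cite{Gr1} obtained estimates of this kind by dividing a neighborhood of the origin into regions attached to the faces.

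Gilula \cite{G} found a real variable proof of the estimate and of a full expansion of $I(\lambda)$. His theorem describes all the exponents through the polyhedron and allows phases of finite smoothness. The proof bounds the gradient from below with a hierarchy of recursively chosen constants, estimates the integral on each dyadic box, and sums over the boxes by an optimization argument. It then establishes a differential inequality of high order for $I(\lambda)$. That step needs a second family of estimates, for integrals containing Taylor remainders, and treats analytic and $C^m$ phases separately. Gilula--Gressman--Xiao \cite{GGX} give a more compact form of the lower bound in a multilinear setting. They keep the boxes and the optimization, and do not consider expansions.

Our proof has four steps. First, the lower bound follows from compactness, after one orthogonal projection in logarithmic coordinates. Second, we integrate by parts with an operator that is nonsingular on a whole neighborhood of the origin, so there are no boxes to sum. Third, the resulting positive integral is estimated by a linear substitution. Fourth, we write the phase exactly as a finite sum $\sum x^\alpha h_\alpha$ and absorb the functions $h_\alpha$ into the amplitude. The span of the integrals $\lambda^\ell\int e^{i\lambda\phi}x^\beta\psi$ is then closed under $\lddl$, and each of them satisfies a first order equation whose right side consists of smaller ones. Integrating these equations gives the expansion for all three kinds of phase at once. For smooth data even the substitution in the third step can be omitted (Section \ref{s:by}).

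Several ingredients are not new. The statements, the plan of starting from a gradient bound, and the idea of pairing $\lddl+p$ with an integration by parts along a facet normal are Gilula's. Integration by parts along facet normals was used earlier, for Mellin transforms, by Nilsson--Passare \cite{NP} and Berkesch--Forsg{\aa}rd--Passare \cite{BFP}. Gradient bounds like Lemma \ref{l:grad} go back at least to Yoshinaga \cite{Y}. Our proof of it is an elementary form of the familiar description of the limit points of a torus orbit by faces \cite{F}; unlike the proof in \cite{G}, it gives no formula for the constant. The operator in Section \ref{s:ibp} is the standard regularized operator of nonstationary phase, written in the vector fields $x_j\partial_j$. Greenblatt \cite{Gr2} also bases an integration by parts on the weighted gradient $(x_j\partial_j\phi)_j$.

Beyond calculus and basic facts about polyhedra, we use only Dickson's lemma: every subset of $\N^d$ has finitely many minimal elements in the coordinatewise order.

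\subsection{Conventions and terminology}
Let $\N=\{0,1,\dots\}$, $\R_\ge=[0,\infty)$ and $\bone=(1,\dots,1)$. The standard basis is $\bee_1,\dots,\bee_d$, and $\|\cdot\|$ is the Euclidean norm. For $\xi\in\R_\ge^d$ put $|x|^\xi=\prod_j|x_j|^{\xi_j}$. We use multi-index notation for the commuting vector fields
\[
\theta_j=x_j\partial_j,\qquad\theta=(\theta_1,\dots,\theta_d).
\]
They satisfy
\begin{equation}\label{e:theta}
\theta^\sigma(x^\alpha h)=x^\alpha(\theta+\alpha)^\sigma h,
\qquad
\int(\theta_j+1)f\,dx=0\quad\text{for }f\in C^1_c(\R^d).
\end{equation}
Constants implied by $\lesssim$ and $O(\cdot)$ never depend on $x$ or $\lambda$. Unless stated otherwise, $\lambda>2$.

\section{Main results}
All phases are real and satisfy $\phi(\bz)=0$ and $\nabla\phi(\bz)=\bz$. Suppose first that $\phi=\sum c_\alpha x^\alpha\not\equiv0$ is analytic near the origin. Its \textbf{Newton polyhedron} is
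\[
\cn=\conv\{\alpha:c_\alpha\ne0\}+\R^d_\ge.
\]
We call $\phi$ \textbf{analytic nondegenerate} if, for each compact face $F$ of $\cn$, the polynomial $\phi_F=\sum_{\alpha\in F}c_\alpha x^\alpha$ has no critical point in $(\R\setminus\{0\})^d$.

A phase of class $C^m$, where $k\le m\le\infty$, is \textbf{$k$-nondegenerate} if its Taylor polynomial $P_k$ of order $k$ is analytic nondegenerate and the polyhedron of $P_k$ meets every coordinate axis. The symbols $\cn$, $c_\alpha$ and $\phi_F$ then refer to $P_k$. Necessarily $k\ge2$.

From now on $\phi$ is either analytic nondegenerate, in which case we set $m=\infty$, or $C^m$ and $k$-nondegenerate. We measure its size by
\[
M(x)=\max_{\xi\in\cn}|x|^\xi,\qquad x\in[-1,1]^d.
\]

\begin{lemma}\label{l:grad}
There is an open ball $U\subset(-1,1)^d$ about the origin on which
\[
\|\theta\phi\|\gtrsim M\qquad\text{and}\qquad|\theta^\sigma\phi|\lesssim M\quad\text{for each }\sigma\text{ with }|\sigma|\le m.
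\]
\end{lemma}

We fix this ball. The next lemma bounds oscillatory integrals over $U$ by positive ones.

\begin{lemma}\label{l:ibp}
If $N\in\N$, $N<m$ and $g\in C^N_c(U)$, then
\[
\Big|\int e^{i\lambda\phi}g\,dx\Big|\lesssim\sum_{|\sigma|\le N}\int\frac{|\theta^\sigma g|}{(1+\lambda M)^N}\,dx,
\]
with a constant independent of $g$.
\end{lemma}

For $b\in(0,\infty)^d$, let $\lf b\rf$ be the positive number with $b/\lf b\rf\in\partial\cn$. Let $\kappa(b)$ be the codimension of the smallest face containing $b/\lf b\rf$. The \textbf{Newton distance} is $t=1/\lf\bone\rf$.

\begin{theorem}\label{t:bound}
Let $\beta\in\N^d$ and $0<s\le\lf\beta+\bone\rf$. If $N$ is an integer with $s<N<m$, and $\psi\in C_c^N(U)$, then
\[
\Big|\int e^{i\lambda\phi}x^\beta\psi\,dx\Big|\lesssim
\begin{cases}
\lambda^{-s}&\text{if }s<\lf\beta+\bone\rf,\\
\lambda^{-s}\log^{\kappa(\beta+\bone)-1}\lambda&\text{if }s=\lf\beta+\bone\rf.
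\end{cases}
\]
\end{theorem}

Theorem 2.3 of \cite{G} is the second case with $N=k-1$, or with $N$ large when the data are smooth. Varchenko's estimate is the case $\beta=\bz$.

To describe the expansion, call a pair $(\beta,\ell)\in\N^d\times\N$ \textbf{admissible} if
\[
\beta\in\alpha^1+\dots+\alpha^\ell+\N^d\quad\text{for some }\alpha^1,\dots,\alpha^\ell\in\cn\cap\N^d.
\]
In particular every $(\beta,0)$ is admissible. The \textbf{exponent} of the pair is $\lf\beta+\bone\rf-\ell$. We shall see that the exponents of admissible pairs form a set
\[
\ce=\{p_0<p_1<\cdots\},\qquad p_0=1/t,\quad p_j\to\infty.
\]
Let $d_j$ be the largest value of $\kappa(\beta+\bone)$ among admissible pairs with exponent $p_j$. These are the quantities of \cite[Sections 2 and 3.3]{G}.

\begin{theorem}\label{t:main}
Let $n\in\N$, and assume one of the following.
\begin{itemize}
\item[(i)] The phase is analytic or smooth, and $\psi\in C_c^\infty(U)$.
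\item[(ii)] The phase is $C^m$ and $k$-nondegenerate, $\psi\in C_c^m(U)$, and
\begin{equation}\label{e:smooth}
k+1+(d_0+\dots+d_n)+p_{n+1}<m<\infty.
\end{equation}
\end{itemize}
Then there are $a_{j,r}(\psi)\in\C$ such that
\begin{equation}\label{e:main}
\Big|I(\lambda)-\sum_{j=0}^n\sum_{r=0}^{d_j-1}a_{j,r}(\psi)\lambda^{-p_j}\log^{d_j-1-r}\lambda\Big|\lesssim\lambda^{-p_{n+1}}\log^{d_{n+1}-1}\lambda.
\end{equation}
\end{theorem}

The functions of $\lambda$ in \eqref{e:main} have distinct orders of growth. Hence the coefficients do not depend on $n$, and each partial sum approximates $I(\lambda)$ to the order of the first omitted function.

This contains Theorem 2.4 of \cite{G}, whose part (ii) assumes
\begin{equation}\label{e:old}
m>(k+1)(d_0+\dots+d_n)+kp_n+d
\end{equation}
and has the error $\lambda^{-p_{n+1}}\log^{d'-1}\lambda$. Here $d'$ is the largest codimension of a face lying in no coordinate hyperplane, so $d_{n+1}\le d'$. In Section \ref{s:E} we check that \eqref{e:old} implies \eqref{e:smooth}. The versions for all $\lambda\ne0$ are in Section \ref{s:all}.

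\section{The Newton polyhedron}
\subsection{Normal vectors}\label{s:normals}
Each face of codimension one that lies in no coordinate hyperplane has an equation $w\cdot\xi=1$, with $w\in\R^d_\ge$ rational. Let $W$ be the finite set of these normals, so that
\[
\cn=\{\xi\in\R_\ge^d:w\cdot\xi\ge1\text{ for all }w\in W\},\qquad\lf b\rf=\min_{w\in W}w\cdot b.
\]
Write $\bn(b)$ for the set of $w$ attaining the minimum. At the point $b/\lf b\rf$, the inequalities indexed by $\bn(b)$ are equalities and all other inequalities defining $\cn$ are strict. Therefore
\[
\kappa(b)=\dim\spn\bn(b).
\]

\subsection{The set $\ce$}\label{s:E}
For an admissible pair and any $w\in W$ we have $w\cdot(\beta+\bone)-\ell\ge w\cdot\bone$. So the exponent is at least $\lf\bone\rf$, and equality forces $\bn(\beta+\bone)\subset\bn(\bone)$. Thus $p_0=1/t$ and $d_0=\kappa(\bone)$. Since $W$ is finite and rational, the elements of $\ce$ have a common denominator.

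If $(\beta,\ell)$ is admissible with exponent $p$, then $(2\beta+\bone,2\ell)$ is admissible with exponent $2p$. Hence $\ce$ is unbounded, and $p_{n+1}\le2p_n\le kp_n$. Also $k+1\le k(d_0+\dots+d_n)+d$. Adding these two inequalities shows that \eqref{e:old} implies \eqref{e:smooth}.

\subsection{Factoring the phase}
On a closed ball about the origin, inside which $U$ will be chosen, we can write
\begin{equation}\label{e:factor}
\phi=\sum_{\alpha\in A}x^\alpha h_\alpha,\qquad h_\alpha(\bz)=c_\alpha,
\end{equation}
where $A\subset\cn\cap\N^d$ is finite and contains every $\alpha$ with $c_\alpha\neq0$ that lies on a compact face.

If $\phi$ is analytic, let $A$ be the set of minimal elements of $\{\alpha:c_\alpha\ne0\}$. Assign each term of the power series to one $x^\alpha$, $\alpha\in A$, that divides it. This gives analytic functions $h_\alpha$. A nonminimal element is an interior point of a ray in $\cn$, so it lies on no compact face.

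If $\phi$ is $k$-nondegenerate, then $\cn$ contains each $k\bee_j$, and hence each $\alpha$ with $|\alpha|=k$. So \eqref{e:factor} is Taylor's formula, with $h_\alpha=c_\alpha$ for the nonzero terms of degree less than $k$, and
\[
h_\alpha(x)=\frac{k}{\alpha!}\int_0^1(1-u)^{k-1}(\partial^\alpha\phi)(ux)\,du\qquad\text{for }|\alpha|=k.
\]
In this case $h_\alpha\in C^{m-k}$.

In both cases $\cn=\conv A+\R^d_\ge$, and therefore $M(x)=\max_{\alpha\in A}|x^\alpha|$.

\section{Proof of Lemma \ref{l:grad}}
For $|\sigma|\le m$ we have
\begin{equation}\label{e:principal}
\theta^\sigma\phi=\sum_{\alpha\in A}\alpha^\sigma c_\alpha x^\alpha+o(M)\qquad(x\to\bz),
\end{equation}
and the error is $O(M)$ on the whole ball. For analytic $\phi$ this follows from \eqref{e:theta} and \eqref{e:factor}. For $k$-nondegenerate $\phi$, the error is a linear combination of the functions $x^\tau\partial^\tau(\phi-P_k)$ with $|\tau|\le|\sigma|$. By Taylor's theorem these are $O(\|x\|^k)$ on the ball and $o(\|x\|^k)$ at the origin, and $\|x\|^k\lesssim M$. This proves \eqref{e:principal} and the upper bounds.

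Suppose the lower bound fails on every ball. Then $\theta\phi(x)/M(x)\to\bz$ along a sequence $x\to\bz$, which by continuity we may take off the coordinate hyperplanes. We suppress the index of the sequence. Write $x_j=\epsilon_je^{-y_j}$ with $\epsilon_j=\pm1$, so that every $y_j\to+\infty$. After passing to a subsequence, the signs are constant, $M(x)=|x^v|$ for a fixed $v\in A$, and $(\alpha-v)\cdot y$ has a limit in $[0,\infty]$ for each $\alpha\in A$. Let $B$ be the set of $\alpha\in A$ for which this limit is finite.

Split $y=y'+y''$, where $y'$ is the orthogonal projection of $y$ onto $\spn(B-v)$. The inner products of $y'$ with the vectors of $B-v$ converge, so $y'$ converges to some $z$. Consequently, far enough along the sequence, $y''$ has positive coordinates and
\[
(\alpha-v)\cdot y''=0\quad(\alpha\in B),\qquad(\alpha-v)\cdot y''>0\quad(\alpha\in A\setminus B).
\]
For one such $y''$, the functional $\xi\mapsto\xi\cdot y''$ attains its minimum over $\cn$ on a compact face $F$ with $F\cap A=B$.

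Put $\bar x_j=\epsilon_je^{-z_j}$. The quotient $x^\alpha/M(x)=\epsilon^\alpha e^{-(\alpha-v)\cdot y}$ tends to $\bar x^\alpha/|\bar x^v|$ for $\alpha\in B$, and to $0$ for $\alpha\in A\setminus B$. By \eqref{e:principal},
\[
\bz=\lim\frac{\theta\phi(x)}{M(x)}=\frac{\theta\phi_F(\bar x)}{|\bar x^v|}.
\]
No coordinate of $\bar x$ vanishes, so this contradicts nondegeneracy.\qed

\section{Proof of Lemma \ref{l:ibp}}\label{s:ibp}
Put $\zeta=\lambda\,\theta\phi$ and
\[
L=\frac{1-i\,\zeta\cdot\theta}{1+\|\zeta\|^2}=G_0(\zeta)+\sum_{j=1}^dG_j(\zeta)\theta_j.
\]
Then $Le^{i\lambda\phi}=e^{i\lambda\phi}$, and the coefficients of $L$ are $C^N$ on all of $U$.

The rational functions $G_0,\dots,G_d$ satisfy $|\partial^\tau G_j(\zeta)|\lesssim(1+\|\zeta\|)^{-1-|\tau|}$. Let $|\sigma|\le N$. By the chain rule, $\theta^\sigma[G_j(\zeta)]$ is a sum of terms, each a product of some $(\partial^\tau G_j)(\zeta)$ with $|\tau|$ factors of the form $\lambda\theta^{\sigma'}\phi$, where $|\sigma'|\le N+1\le m$. By Lemma \ref{l:grad} each such factor is $O(\lambda M)$, and $\lambda M\lesssim\|\zeta\|$. Hence
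\[
\big|\theta^\sigma[G_j(\zeta)]\big|\lesssim(1+\lambda M)^{-1}.
\]
By \eqref{e:theta}, the transpose of $L$ is $L^tg=G_0(\zeta)g-\sum_{j\ge1}(\theta_j+1)(G_j(\zeta)g)$. Thus $(L^t)^Ng$ is a linear combination of products of $N$ factors of the kind just estimated and one factor $\theta^\sigma g$ with $|\sigma|\le N$. The lemma follows from $\int e^{i\lambda\phi}g=\int e^{i\lambda\phi}(L^t)^Ng$.\qed

\section{Proof of Theorem \ref{t:bound}}
Put $p=\lf\beta+\bone\rf$, $\kappa=\kappa(\beta+\bone)$ and $v=(\beta+\bone)/p\in\cn$. By \eqref{e:theta}, $|\theta^\sigma(x^\beta\psi)|\lesssim|x^\beta|$ for $|\sigma|\le N$. Lemma \ref{l:ibp} and the substitution $|x_j|=e^{-y_j}$ bound our integral by a constant times
\[
J=\int_{\R^d_\ge}e^{-p\,v\cdot y}(1+\lambda M)^{-N}\,dy.
\]
If $s<p$, use $(1+\lambda M)^{-N}\le(\lambda M)^{-s}\le\lambda^{-s}e^{s\,v\cdot y}$. Since $v$ has positive coordinates, this gives $J\lesssim\lambda^{-s}$.

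Now let $s=p$. The space $V=\bn(\beta+\bone)^\perp$ has dimension $d-\kappa$ and does not contain $v$. By Section \ref{s:normals} there is $\rho>0$ such that $v+\eta\in\cn$ whenever $\eta\in V$ and $\|\eta\|\le\rho$. Let $y'$ be the orthogonal projection of $y$ onto $V$, and let $a=v\cdot y$. Taking $\eta$ opposite to $y'$ gives
\[
M\ge e^{-a+\rho\|y'\|}.
\]
Complete $(a,y')$ to a system of linear coordinates on $\R^d$. On $\R^d_\ge$ the remaining $\kappa-1$ coordinates are $O(a)$, because $\|y\|\lesssim v\cdot y$ there. Integrate them out, and then substitute $a=\log\lambda+\rho\|y'\|+u$:
\begin{align*}
J&\lesssim\int_V\int_0^\infty\frac{a^{\kappa-1}e^{-pa}}{(1+\lambda e^{-a+\rho\|y'\|})^N}\,da\,dy'\\
&\le\lambda^{-p}\int_V\int_\R\big(\log\lambda+\rho\|y'\|+|u|\big)^{\kappa-1}e^{-p\rho\|y'\|}\frac{e^{-pu}}{(1+e^{-u})^N}\,du\,dy'.
\end{align*}
(If $\kappa=d$ there is no integration in $y'$.) Since $0<p<N$, the last two factors decay exponentially in $\|y'\|$ and $|u|$. Therefore $J\lesssim\lambda^{-p}\log^{\kappa-1}\lambda$.\qed

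\section{Proof of Theorem \ref{t:main}}
List the functions $\lambda^{-p_j}\log^r\lambda$, for $j\ge0$ and $0\le r<d_j$, as $E_0,E_1,\dots$ in decreasing order of growth. An admissible pair $(\beta,\ell)$ with exponent $p$ has \textbf{rank} $\nu$ if
\[
\lambda^{-p}\log^{\kappa(\beta+\bone)-1}\lambda=E_\nu.
\]
So greater rank means either a greater exponent, or the same exponent and a smaller $\kappa$. Put
\[
T_{\beta,\ell}[\psi](\lambda)=\lambda^\ell\int e^{i\lambda\phi}x^\beta\psi\,dx.
\]

\subsection{One derivative raises the rank}

\begin{proposition}\label{p:step}
Let $(\beta,\ell)$ be admissible with exponent $p$. Suppose that $\psi\in C^1_c(U)$ and that the $h_\alpha$ are $C^1$. Then $(\lddl+p)T_{\beta,\ell}[\psi]$ is a linear combination of
\[
T_{\beta+\alpha,\ell+1}[\psi h_\alpha],\qquad T_{\beta+\alpha+\bee_j,\ell+1}[\psi\,\partial_jh_\alpha],\qquad T_{\beta+\bee_j,\ell}[\partial_j\psi],
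\]
where $\alpha\in A$ and $1\le j\le d$. Only admissible pairs of greater rank than $(\beta,\ell)$ occur in it.
\end{proposition}

\begin{proof}
Let $b=\beta+\bone$ and choose $w\in\bn(b)$, so that $p=w\cdot b-\ell$. Differentiate under the integral sign, and subtract the identity
\[
\lambda^\ell\int(w\cdot\theta+w\cdot\bone)\big(e^{i\lambda\phi}x^\beta\psi\big)\,dx=0
\]
given by \eqref{e:theta}. The result is
\[
(\lddl+p)T_{\beta,\ell}[\psi]=\lambda^\ell\int e^{i\lambda\phi}x^\beta\Big(i\lambda(\phi-w\cdot\theta\phi)\psi-\sum_jw_jx_j\partial_j\psi\Big)dx.
\]
By \eqref{e:factor},
\[
\phi-w\cdot\theta\phi=\sum_{\alpha\in A}(1-w\cdot\alpha)x^\alpha h_\alpha-\sum_{\alpha\in A}\sum_jw_jx^{\alpha+\bee_j}\partial_jh_\alpha.
\]
This gives the stated combination. Each pair in it is admissible and has the form $(\beta+\gamma,\ell+\delta)$, where $(\gamma,\delta)$ is $(\alpha,1)$, $(\alpha+\bee_j,1)$ or $(\bee_j,0)$. The corresponding coefficients are $i(1-w\cdot\alpha)$, $-iw_j$ and $-w_j$. So whenever the coefficient is nonzero,
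\begin{equation}\label{e:gain}
u\cdot\gamma\ge\delta\quad\text{for all }u\in W,\qquad\text{and}\qquad w\cdot\gamma>\delta.
\end{equation}

The exponent of the new pair is
\[
\min_{u\in W}\big((u\cdot b-\ell)+(u\cdot\gamma-\delta)\big)\ge p.
\]
If the inequality is strict, the rank has increased. Otherwise every $u\in\bn(b+\gamma)$ lies in $\bn(b)$ and satisfies $u\cdot\gamma=\delta$. Then $\bn(b+\gamma)$ is orthogonal to $\gamma-\delta b/\lf b\rf$, while by \eqref{e:gain} the vector $w\in\bn(b)$ is not. Hence $\spn\bn(b+\gamma)$ is a proper subspace of $\spn\bn(b)$. This means $\kappa(b+\gamma)<\kappa(b)$, and again the rank has increased.
\end{proof}

\subsection{Integrating the equations}\label{s:induct}
Let $D=d_0+\dots+d_n$. Then $E_0,\dots,E_{D-1}$ are the functions in the sum in \eqref{e:main}, and $E_D$ is its right side. In case (i) choose any integer $K>D+p_{n+1}$. In case (ii) put $K=m-k-1$. In both cases
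\[
D+p_{n+1}<K<m,\qquad\psi,\ h_\alpha,\ \partial_jh_\alpha\in C^K.
\]

Each term in Proposition \ref{p:step} either gains a power of $\lambda$ or differentiates $\psi$, but not both. Accordingly, for $0\le\nu\le D$, let $\cv_\nu$ be the span of the functions $T_{\beta,\ell}[g]$ such that
\[
(\beta,\ell)\text{ is admissible of rank at least }\nu,\qquad\ell\le\nu,\qquad g\in C_c^{K-\nu+\ell}(U).
\]
We show by downward induction on $\nu$ that
\begin{equation}\label{e:claim}
\cv_\nu\subset\spn\{E_\nu,\dots,E_{D-1}\}+O(E_D).
\end{equation}
Since $I=T_{\bz,0}[\psi]\in\cv_0$, this proves the theorem.

Let $\nu=D$. A generator of $\cv_D$ has exponent at least $p_{n+1}$, and if equality holds then $\kappa(\beta+\bone)\le d_{n+1}$. Theorem \ref{t:bound}, with $s=p_{n+1}+\ell$ and $N=K-D+\ell$, shows that the generator is $O(E_D)$.

Now let $\nu<D$, and let $T$ be a generator of $\cv_\nu$. If its pair has rank greater than $\nu$, then $T\in\cv_{\nu+1}$ and we are done. Otherwise write $E_\nu=\lambda^{-p}\log^{\kappa-1}\lambda$, where $p\le p_n$. Proposition \ref{p:step} gives $(\lddl+p)T\in\cv_{\nu+1}$. By the induction hypothesis there are constants $C_\mu$ such that
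\[
\frac{d}{d\lambda}\big(\lambda^pT\big)=\lambda^{p-1}\Big(\sum_{\nu<\mu<D}C_\mu E_\mu+R\Big),\qquad R=O(E_D).
\]
We take a primitive of each term on the right.
\begin{itemize}
\item If $E_\mu=\lambda^{-p}\log^r\lambda$, then $r+1\le\kappa-1$, and $\lambda^{p-1}E_\mu$ has the primitive $(\log^{r+1}\lambda)/(r+1)$.
\item If $E_\mu=\lambda^{-q}\log^r\lambda$ with $q>p$, then $\lambda^{p-1}E_\mu$ has a primitive equal to $\lambda^{p-q}$ times a polynomial of degree $r$ in $\log\lambda$.
\item Since $p<p_{n+1}$, the function $\lambda^{p-1}R$ has the primitive $-\int_\lambda^\infty u^{p-1}R(u)\,du$, which is $O(\lambda^pE_D)$.
\end{itemize}
Add the constant of integration and divide by $\lambda^p$. This expresses $T$ as a linear combination of $E_\nu,\dots,E_{D-1}$ plus $O(E_D)$, which proves \eqref{e:claim}.\qed

\subsection{Varchenko's bound as a by-product}\label{s:by}
In case (i), the first case of Theorem \ref{t:bound} is all that is needed. It shows that the elements of $\cv_D$ are $O(\lambda^{-q})$ for any $q\in(p_n,p_{n+1})$, and the induction runs unchanged with this error. Applying the outcome with $n+1$ in place of $n$ gives \eqref{e:main}. Thus for smooth data the powers of the logarithm, including the one in Varchenko's estimate, come from the dimension count in Proposition \ref{p:step} alone.

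\subsection{All nonzero $\lambda$}\label{s:all}
Both theorems hold for all $\lambda\neq0$ when each $\lambda^{-p}\log^r\lambda$ is replaced by $|\lambda|^{-p}\log^r(|\lambda|+2)$. The coefficients in \eqref{e:main} must then be adjusted, and they depend on the sign of $\lambda$, as they do already for $\phi=x^2$.

Complex conjugation reduces the claim to $\lambda>0$. For $0<\lambda\le4$, every term on the left of either estimate is at most a constant times the right side. For $\lambda>4$ only the expansion needs an argument. Substitute
\[
\log\lambda=\log(\lambda+2)-\log(1+2/\lambda)
\]
in \eqref{e:main}, and expand the last logarithm in powers of $1/\lambda$. The new terms are multiples of $\lambda^{-p_j-\mu}\log^r(\lambda+2)$ with $\mu\in\N$ and $r<d_j$. It remains to see that $p_j+\mu=p_{j'}$ for some $j'$ with $d_{j'}\ge d_j$. Take an admissible pair $(\beta,\ell)$ realizing $p_j$ and $d_j$, and a vertex $\alpha$ of the smallest face containing $(\beta+\bone)/\lf\beta+\bone\rf$. Then $w\cdot\alpha\ge1$ on $W$, with equality on $\bn(\beta+\bone)$. So the admissible pair $(\beta+\mu\alpha,\ell)$ has exponent $p_j+\mu$ and the same minimizing normals, as required.

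Since $\ce$ meets only finitely many classes modulo $1$, the same observation shows that a bounded set of values of $\ell$ produces all the $p_j$ and $d_j$, in agreement with the description of $\ce$ in \cite[Section 2]{G}.

\begin{thebibliography}{99}

\bibitem{BFP} C. Berkesch, J. Forsg{\aa}rd and M. Passare, \emph{Euler--Mellin integrals and $A$-hypergeometric functions}, arXiv:1103.6273.

\bibitem{CKN} K. Cho, J. Kamimoto and T. Nose, \emph{Asymptotic analysis of oscillatory integrals via the Newton polyhedra of the phase and the amplitude}, arXiv:1203.0808.

\bibitem{F} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{G} M. Gilula, \emph{Some oscillatory integral estimates via real analysis}, arXiv:1611.00107.

\bibitem{GGX} M. Gilula, P. T. Gressman and L. Xiao, \emph{Higher decay inequalities for multilinear oscillatory integrals}, arXiv:1612.00050.

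\bibitem{Gr1} M. Greenblatt, \emph{Oscillatory integral decay, sublevel set growth, and the Newton polyhedron}, arXiv:0804.1579.

\bibitem{Gr2} M. Greenblatt, \emph{Oscillatory integrals and weighted gradient flows}, Rev. Mat. Iberoam. \textbf{41} (2025), 1583--1598.

\bibitem{KN} J. Kamimoto and T. Nose, \emph{Newton polyhedra and weighted oscillatory integrals with smooth phases}, arXiv:1406.4325.

\bibitem{NP} L. Nilsson and M. Passare, \emph{Mellin transforms of multivariate rational functions}, arXiv:1010.5060.

\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{V} A. N. Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. \textbf{10} (1976), 175--196.

\bibitem{Y} E. Yoshinaga, \emph{Topologically principal part of analytic functions}, Trans. Amer. Math. Soc. \textbf{314} (1989), 803--814.

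\end{thebibliography}
\end{document}
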